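\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{On the transference principle \\ for uniform Diophantine exponents.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\vol}{vol}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of German's inequalities between the uniform Diophantine exponents of a matrix and of its transpose. Exterior algebra, orthogonal sublattices and the theorems of Minkowski, Mahler and Vaaler are all replaced by one remark: a surjective homomorphism of tori preserves measure. The same argument yields the version for arbitrary approximating functions, with a slightly better constant.
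\end{abstract}

\section{Background and main results} \label{sec:intro}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, $d=n+m\geq3$, and let $\tr\Theta$ be its transpose. We compare the integer approximations to the solutions of the two systems
\[ \Theta\vec x=\vec y\qquad\text{ and }\qquad\tr\Theta\vec y=\vec x,\qquad\qquad\vec x\in\R^m,\ \vec y\in\R^n. \]
Throughout, $|\cdot|$ is the sup-norm.

\begin{definition}
  Given $\psi:\R_+\to\R_+$, we say that $\Theta$ is \emph{uniformly $\psi$-approximable} if the system
  \[ 0<|\vec x|\leq t,\qquad|\Theta\vec x-\vec y|\leq\psi(t) \]
  is soluble in $\vec x\in\Z^m$, $\vec y\in\Z^n$ for all sufficiently large $t$. The \emph{uniform Diophantine exponent} $\alpha(\Theta)$ is the least upper bound of those $\gamma$ for which this is so with $\psi(t)=t^{-\gamma}$.
\end{definition}

By Dirichlet's pigeonhole argument $\alpha(\Theta)$ and $\alpha(\tr\Theta)$ are positive. They may be infinite.

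\subsection{Uniform exponents}

The subject begins with an identity found by Jarn\'{\i}k \cite{jarnik}.

\begin{classic}
  Let $\Theta=(\theta_1\ \theta_2)$, where $1,\theta_1,\theta_2$ are linearly independent over $\Q$. Then
  \[ \alpha(\Theta)^{-1}+\alpha(\tr\Theta)=1. \]
\end{classic}

In higher dimensions only inequalities survive. The first ones were obtained by Jarn\'{\i}k \cite{jarnik} and Apfelbeck \cite{apfelbeck}. They were superseded by the main theorem of German's paper \cite{german}, which we reprove here.

\begin{theorem}[German] \label{t:exponents}
  For every $\Theta$ with $n+m\geq3$,
  \begin{equation} \label{eq:german}
    \alpha(\tr\Theta)\geq
    \begin{cases}
      \dfrac{n-1}{m-\alpha(\Theta)} & \text{ if }\ \alpha(\Theta)\leq1, \\[3mm]
      \dfrac{n-\alpha(\Theta)^{-1}}{m-1} & \text{ if }\ \alpha(\Theta)\geq1,
    \end{cases}
  \end{equation}
  where $\infty^{-1}=0$ and a fraction with zero denominator is read as $+\infty$.
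\end{theorem}

We know of three earlier proofs for general $n$, $m$. The original one splits into two cases. One case is settled by a version of Mahler's transference theorem. In the other, the exterior product of two integer points is estimated, and Minkowski's theorem is applied in the subspace orthogonal to them, with the help of the equality of the determinants of orthogonal lattices and of Vaaler's theorem on sections of the cube. The second proof \cite{german_intermediate} passes through a chain of intermediate exponents and relies on Minkowski's second theorem and on compound bodies. The third \cite{german_weights}, which also covers approximation with weights, recasts the tools of the first in terms of second pseudo-compounds and combines them with families of parallelepipeds called nodes and leaves. For $\min(n,m)=1$ see also Schmidt and Summerer \cite{schmidt_summerer} and Marnat \cite{marnat}, who shows that the inequalities are then sharp. The area is surveyed in \cite{german_survey}.

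Our proof keeps German's idea that uniform transference is governed by a pair of lattice points, and shortens the rest in two ways. First, all that we need about duality is obtained, for one point and for two points at once, by comparing two measures (Lemma \ref{l:torus}). No sublattice, section or minor has to be considered. Second, we argue in the contrapositive: one box free of integer points for $\tr\Theta$ gives one such box for $\Theta$ (Lemma \ref{l:main}). Thus no family of boxes is needed, and the approximability of $\Theta$ is invoked at a single value of $t$.

\subsection{Arbitrary functions}

In \cite{german} Theorem \ref{t:exponents} is deduced from a statement about functions with explicit constants. We recover this statement too. Put
\[ Q=[-1/2,1/2]^d,\qquad
   \Delta_d=\frac1{\sqrt d}\vol_{d-1}\big\{\vec w\in Q\ \big|\ w_1+\ldots+w_d=0\big\}. \]

\begin{theorem} \label{t:functions}
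  Fix $c>\pi d/3$. Let $\psi$ be a decreasing bijection of $\R_+$ onto itself, with inverse $\psi^-$, and let $\phi:\R_+\to\R_+$ satisfy $t^n\phi(t)^{m-1}\to+\infty$ as $t\to+\infty$. Assume that on some ray $t\geq t_0$ either

  $(i)$ $t\psi(t)$ is non-increasing and $\psi\big(\Delta_dt^n\phi(t)^{m-1}\big)\leq(c\Delta_dt)^{-1}$, or

  $(ii)$ $t\psi(t)$ is non-decreasing and $\psi^-\big(\Delta_dt^{n-1}\phi(t)^m\big)\leq(c\Delta_d\phi(t))^{-1}$.

  \noindent
  Then uniform $\psi$-approximability of $\Theta$ implies uniform $\phi$-approximability of $\tr\Theta$.
\end{theorem}

German's version has the same $\Delta_d$ and $c=\sqrt{2d(d-1)}$. This value is admissible in Theorem \ref{t:functions}, since $2(d-1)/d\geq4/3>\pi^2/9$. The inequalities for individual exponents, which form a separate part of \cite{german}, are not discussed here.

Sections \ref{sec:lattices}--\ref{sec:exponents} contain the whole proof of Theorem \ref{t:exponents}. What follows them serves only Theorem \ref{t:functions}: in Section \ref{sec:functions} we sharpen two constants and prove that theorem, and in Section \ref{sec:3D} we recover German's value $c=2$ for $d=3$.

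\section{From matrices to dual lattices} \label{sec:lattices}

For a full-rank lattice $\La\subset\R^d$ we write $\La^\ast$ for the dual lattice, so that $\det\La^\ast=(\det\La)^{-1}$. Given $h,r>0$, consider the lattices
\begin{align*}
  \La_{h,r} & =\big\{\big(r\vec x,\ h(\Theta\vec x-\vec y)\big)\ \big|\ \vec x\in\Z^m,\ \vec y\in\Z^n\big\}, \\
  \La_{h,r}^\ast & =\big\{\big(r^{-1}(\vec x'-\tr\Theta\vec y'),\ h^{-1}\vec y'\big)\ \big|\ \vec x'\in\Z^m,\ \vec y'\in\Z^n\big\}.
\end{align*}
They are indeed dual, as the inner product of the two displayed points is $\langle\vec x,\vec x'\rangle-\langle\vec y,\vec y'\rangle$. We have $\det\La_{h,r}=h^nr^m$.

Suppose that $r<1$ and that the system
\begin{equation} \label{eq:transposed}
  0<|\vec y|\leq h,\qquad|\tr\Theta\vec y-\vec x|\leq r
\end{equation}
has no integer solutions. Then $\La=\La_{h,r}$ satisfies
\begin{equation} \label{eq:empty}
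  \La^\ast\cap[-1,1]^d=\{\vec 0\}.
\end{equation}
Indeed, a point of this intersection must have $\vec y'=\vec 0$, and then $|\vec x'|\leq r<1$.

\section{A cube in a torus} \label{sec:torus}

\begin{lemma} \label{l:torus}
  Let $\La$ satisfy \eqref{eq:empty}, let $\vec v_1,\ldots,\vec v_k\in\La$ be linearly independent, and put $F(\vec w)=\big(\langle\vec v_1,\vec w\rangle,\ldots,\langle\vec v_k,\vec w\rangle\big)$. Then for every compact $S\subset\R^k$
  \begin{equation} \label{eq:torus}
    \det\La\cdot\vol_d\big(Q\cap F^{-1}(S)\big)\leq\vol_k(S).
  \end{equation}
\end{lemma}

\begin{proof}
  The map $F:\R^d\to\R^k$ is onto and takes $\La^\ast$ into $\Z^k$, so it induces a continuous surjective homomorphism
  \[ \overline F:\R^d/\La^\ast\to\R^k/\Z^k. \]
  Give each torus its invariant measure of total mass $1$. By surjectivity, the image of the first measure under $\overline F$ is invariant under all translations, so it is the second measure. Hence the preimage of $S\bmod\Z^k$ has measure at most $\vol_k(S)$.

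  This preimage contains the projection of $Q\cap F^{-1}(S)$. By \eqref{eq:empty} no two distinct points of $Q$ are congruent modulo $\La^\ast$, so the measure of that projection is the left-hand side of \eqref{eq:torus}.
\end{proof}

\begin{corollary} \label{cor:two_points}
  Set $c_1=d$, $c_2=d^2$. If $\La$ satisfies \eqref{eq:empty}, then for any non-collinear $\vec v_1,\vec v_2\in\La$
  \begin{equation} \label{eq:two_points}
    \det\La\leq c_1|\vec v_1|,\qquad\det\La\leq c_2|\vec v_1||\vec v_2|.
  \end{equation}
\end{corollary}

\begin{proof}
  For $k=1,2$ take $S=F(Q)$, which lies in a box with sides $d|\vec v_1|,\ldots,d|\vec v_k|$.
\end{proof}

Embedding a body in a torus is the principle of Blichfeldt \cite{blichfeldt}. Up to the constants, the inequalities \eqref{eq:two_points} are known: they follow from the transference theorems for pseudo-compounds in \cite{german_weights}, or from Minkowski's second theorem together with Mahler's duality \cite{mahler}. The point of Lemma \ref{l:torus} is that none of this is required.

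\section{The main lemma} \label{sec:main_lemma}

\begin{lemma} \label{l:main}
  Let $h>0$, $0<r<1$, and let \eqref{eq:transposed} have no integer solutions. Then there are numbers $X$, $U$ with
  \begin{equation} \label{eq:XU}
    X\geq\frac{h^nr^{m-1}}{c_1}\,,\qquad U\geq\frac{h^{n-1}r^m}{c_1}\,,\qquad XU\geq\frac{h^{n-1}r^{m-1}}{c_2}\,,
  \end{equation}
  such that the system
  \begin{equation} \label{eq:box}
    |\vec x|<X,\qquad|\Theta\vec x-\vec y|<U
  \end{equation}
  has no nonzero integer solutions.
\end{lemma}

\begin{proof}
  Let $\vec v_1=(\vec p,\vec q)\in\R^m\times\R^n$ be a shortest nonzero point of $\La_{h,r}$, and let $\vec v_2$ be a shortest point of $\La_{h,r}$ not collinear with $\vec v_1$. Denote their norms by $\lambda_1\leq\lambda_2$ and define $X$, $U$ by
  \[ (rX,\,hU)=
     \begin{cases}
       (\lambda_1,\lambda_2) & \text{ if }\ |\vec p|=\lambda_1, \\
       (\lambda_2,\lambda_1) & \text{ if }\ |\vec p|<|\vec q|=\lambda_1.
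     \end{cases} \]
  Both $rX$ and $hU$ are at least $\lambda_1$, and their product is $\lambda_1\lambda_2$. So \eqref{eq:XU} follows from \eqref{eq:two_points}.

  A nonzero integer solution of \eqref{eq:box} would give a nonzero point of $\La_{h,r}$ of norm less than $\lambda_2$, that is, a point $s\vec v_1$ with $|s|\geq1$. But \eqref{eq:box} demands $|s\vec p|<|\vec p|$ in the first case and $|s\vec q|<|\vec q|$ in the second.
\end{proof}

Stretching a box in the directions not blocked by its shortest lattice point is an old device. It occurs in German's proof, and related constructions are used in \cite{german_moshchevitin_simple} and in the empty cylinder lemma of \cite{german_moshchevitin_nesterenko}.

\section{Proof of Theorem \ref{t:exponents}} \label{sec:exponents}

We may assume that $\alpha(\tr\Theta)$ is finite. Fix real numbers $a$, $b$ with $0<a<\alpha(\Theta)$ and $b>\alpha(\tr\Theta)$. We claim that
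\begin{equation} \label{eq:ab}
  (m-a)b\geq n-1\quad\text{if }a\leq1,\qquad\qquad(m-1)b\geq n-a^{-1}\quad\text{if }a\geq1.
\end{equation}
This is clear if $(m-1)b\geq n$, so let $(m-1)b<n$.

By the choice of $b$ there are arbitrarily large $h$ for which \eqref{eq:transposed} with $r=h^{-b}$ has no integer solutions. For these $h$ take $X$, $U$ from Lemma \ref{l:main}. Then $X\geq h^{n-(m-1)b}/d\to\infty$. Since $\Theta$ is uniformly $t^{-a}$-approximable and \eqref{eq:box} has no nonzero integer solutions, taking $t=X/2$ gives $U\leq(X/2)^{-a}$ for large $h$. Hence, by \eqref{eq:XU},
\[ 2^a\geq X^aU=
   \begin{cases}
     (XU)^a\,U^{1-a}\gg h^{n-1}r^{m-a}=h^{n-1-(m-a)b} & \text{ if }\ a\leq1, \\[1mm]
     (XU)\,X^{a-1}\gg h^{an-1}r^{a(m-1)}=h^{an-1-a(m-1)b} & \text{ if }\ a\geq1,
   \end{cases} \]
with implied constants depending only on $a$ and $d$. The exponent of $h$ therefore cannot be positive, and this is \eqref{eq:ab}.

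If $m\geq2$ or $\alpha(\Theta)<1$, we get \eqref{eq:german} by letting $a\to\alpha(\Theta)$ and $b\to\alpha(\tr\Theta)$; note that the two bounds agree at $\alpha(\Theta)=1$. If $m=1$ and $\alpha(\Theta)\geq1$, then letting $a\to1$ from below gives $0\geq n-1$, contrary to $d\geq3$. So in this case $\alpha(\tr\Theta)$ cannot be finite, which is what \eqref{eq:german} asserts. \qed

\section{Proof of Theorem \ref{t:functions}} \label{sec:functions}

Better choices of $S$ in Lemma \ref{l:torus} give better constants. We use two standard devices from probability, and include their proofs: the comparison of peakedness (cf. Birnbaum \cite{birnbaum}) and the lower bound for the second moment of a bounded density (cf. Hensley \cite{hensley}). The constant $\Delta_d$ plays a similar role in Aliev's form of Siegel's lemma \cite{aliev}.

\begin{lemma} \label{l:constants}
  Corollary \ref{cor:two_points}, and hence Lemma \ref{l:main}, hold with $c_1=\Delta_d^{-1}$ and $c_2=\pi d/3$.
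\end{lemma}

\begin{proof}
  Let $\vec w$ be uniformly distributed in $Q$. Its coordinates are independent, with mean $0$ and variance $1/12$. Their sum has a continuous density, equal to $\Delta_d$ at zero.

  Call a bounded function on $\R$ a \emph{bell} if it is even and non-increasing on $[0,+\infty)$. If $g$ is a bell and $\tau\in\R$, then so is $s\mapsto\int_{-1/2}^{1/2}g(s+\tau u)\,du$. Indeed, we may assume $\tau>0$, and then this function is even and Lipschitz, with derivative $\big(g(s+\tau/2)-g(s-\tau/2)\big)/\tau\leq0$ for almost all $s\geq0$. Starting from the indicator of $[-\e,\e]$ and integrating over all the coordinates of $\vec w$ but the $j$-th, we find for any $\vec z\in\R^d$ that
  \[ \mathsf P\big(|\langle\vec z,\vec w\rangle|\leq\e\big)=\int_{-1/2}^{1/2}g(z_ju)\,du, \]
  where $g$ is a bell independent of $z_j$. So this probability is a non-increasing function of each $|z_j|$. By Lemma \ref{l:torus} with $k=1$ and $S=[-\e,\e]$,
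  \[ \frac{2\e}{\det\La}\geq\mathsf P\big(|\langle\vec v_1,\vec w\rangle|\leq\e\big)\geq
     \mathsf P\big(|\vec v_1|\cdot|w_1+\ldots+w_d|\leq\e\big)=\frac{2\e}{|\vec v_1|}\big(\Delta_d+o(1)\big) \]
  as $\e\to0$. This gives $c_1=\Delta_d^{-1}$.

  Next, put $R=\langle\vec v_1,\vec w\rangle^2/|\vec v_1|^2+\langle\vec v_2,\vec w\rangle^2/|\vec v_2|^2$ and $M=\pi|\vec v_1||\vec v_2|/\det\La$. Lemma \ref{l:torus} with $k=2$ and $S$ an ellipse shows that $\mathsf P(R\leq s)\leq Ms$ for all $s>0$. Therefore
  \[ \frac{2d}{12}\geq\mathsf E\,R=\int_0^\infty\mathsf P(R>s)\,ds\geq\int_0^{1/M}(1-Ms)\,ds=\frac1{2M}\,, \]
  which gives $c_2=\pi d/3$.
\end{proof}

Now suppose that, under the assumptions of Theorem \ref{t:functions}, $\Theta$ is uniformly $\psi$-approximable but $\tr\Theta$ is not uniformly $\phi$-approximable. Then \eqref{eq:transposed} with $r=\phi(h)$ has no integer solutions for some arbitrarily large $h$. For such $h\geq1$ we have $r<1$, since otherwise there is a solution with $|\vec y|=1$. Lemmas \ref{l:main} and \ref{l:constants} provide
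\[ X\geq X_0=\Delta_dh^nr^{m-1},\qquad U\geq U_0=\Delta_dh^{n-1}r^m, \]
such that \eqref{eq:box} has no nonzero integer solutions and
\begin{equation} \label{eq:strict}
  XU>c^{-1}h^{n-1}r^{m-1}.
\end{equation}
By assumption $X_0\to\infty$. So for large $h$ we have $U\leq\psi(t)$ whenever $X/2\leq t<X$. A monotone bijection of $\R_+$ is continuous, whence $U\leq\psi(X)$. In case $(i)$ we obtain
\[ XU\leq X\psi(X)\leq X_0\psi(X_0)\leq\frac{X_0}{c\Delta_dh}=c^{-1}h^{n-1}r^{m-1}. \]
In case $(ii)$ we note that $\psi(X)\geq U_0$ means $X\leq\psi^-(U_0)$, and obtain
\[ XU\leq X\psi(X)\leq\psi^-(U_0)\,U_0\leq\frac{U_0}{c\Delta_dr}=c^{-1}h^{n-1}r^{m-1}. \]
Either conclusion contradicts \eqref{eq:strict}. \qed

\section{The case $n+m=3$} \label{sec:3D}

For $d=3$ German lowers $c$ to $2$. To recover this, observe that the cross product of non-collinear points $\vec v_1,\vec v_2\in\La$, divided by $\det\La$, is a nonzero point of $\La^\ast$. Under \eqref{eq:empty} its norm exceeds $1$, so
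\[ \det\La<|\vec v_1\times\vec v_2|\leq2|\vec v_1||\vec v_2|. \]
Using this in the proof of Lemma \ref{l:main} we get \eqref{eq:strict}, and hence Theorem \ref{t:functions}, with $c=2$.

\end{document}
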